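\documentclass[11pt]{amsart}
\usepackage{a4}
\usepackage{amsthm,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Lower bounds on higher spectral gaps]{Lower bounds on the higher spectral gaps of singular potential Hamiltonians in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators in the plane whose potential is a measure, for instance an interaction carried by curves. We bound from below the width of every cluster of eigenvalues which is too large to be degenerate. Let the interaction be attractive and supported in a disc of radius $R$, let $E_0\le E_1\le\dots$ be the negative eigenvalues, and put $\rho=R|E_0|^{1/2}$. Then $E_{2n+1}-E_n\ge|E_n|\e^{-C_n(1+\rho)}$ for all $n\ne1$, and the same holds for $E_4-E_1$. None of these indices can be lowered. For $m\ge C(n+1)$ we prove $E_m-E_n\ge|E_n|\e^{-C(1+\rho/\sqrt m)}$ with an absolute constant $C$, and the order of this exponent is optimal. No other information about the measure enters. We also treat signed measures and infinite curves.
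\end{abstract}

\maketitle

\section{Model and results}

The subject of this paper is tunnelling between excited states of a two dimensional quantum system with a singular interaction. The standard example is a leaky quantum wire: a particle is attracted to a family of curves $\Gamma\subset\RR^2$, but can cross the region between them. Its Hamiltonian is $-\Delta-\alpha\delta(x-\Gamma)$ with $\alpha>0$. We study more generally the operators
\begin{equation}\label{e-formal}
-\Delta+\nu\quad\text{in }L^2(\RR^2),
\end{equation}
where $\nu$ is a measure. We ask how close to each other their eigenvalues $E_0\le E_1\le\dots$ can be.

Let us first recall the situation for regular potentials. Two distant wells produce pairs of eigenvalues whose splitting is exponentially small in the distance \cite{Har80}. Kirsch and Simon \cite{KS85} proved that in one dimension nothing worse happens: \emph{every} gap $E_{n+1}-E_n$ has a lower bound which is exponential in the diameter of the support of the potential. In higher dimensions they obtained such a bound for $E_1-E_0$ \cite{KS87}.

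Kondej and Veseli\'c \cite{KV07} raised the problem of gaps between successive eigenvalues for singular interactions. For a finite $C^2$ curve they bounded $E_1-E_0$ from below in terms of its diameter, length, curvature and an injectivity constant. Vogt \cite{Vog09} extended this to a class of Kato measures, and Borisov and Veseli\'c \cite{BV12} treated general second order operators. All these multi-dimensional results concern the lowest gap, where a positive ground state is available. For excited states there are bounds for special configurations such as double wells \cite{FSW25}. There are also the bounds of Bourgain and Klein \cite{BK13} on the density of states, which concern clusters whose size grows with the volume.

Excited eigenvalues can be degenerate, so $E_{n+1}-E_n$ has no positive lower bound. In dimension three even the first excited eigenvalue can have any multiplicity \cite{CdV87}. In dimension two, however, topology limits the multiplicity. On the sphere an eigenvalue with $n$ eigenvalues below it has multiplicity at most $2n+1$ \cite{Che76,Nad88}. For $n\ge2$ this was improved to $2n-1$ in \cite{HHN99}, and recently to the sharp value $n+1$ by Chen, Long and Zhang \cite{CLZ26}. These theorems say that certain differences $E_m-E_n$ are not zero, but they give no bound. Thus the two dimensional form of the Kirsch--Simon problem reads: does every difference which cannot vanish have an exponential lower bound? We show that it does.

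\begin{itemize}
\item Our main result (Theorem \ref{t-main}) contains the following. Let $\nu\le0$ be supported in a disc of radius $R$, let $E_n<0$, and put $\rho:=R\sqrt{-E_0}$. Then
\[
E_{2n+1}-E_n\ge|E_n|\,\e^{-C_n(1+\rho)}\quad(n\ne1),\qquad E_4-E_1\ge|E_1|\,\e^{-C_1(1+\rho)},
\]
where $C_n$ depends only on $n$. With an absolute constant $C$,
\[
E_m-E_n\ge|E_n|\,\e^{-C(1+\rho/\sqrt m)}\qquad\text{for all }m\ge C(n+1).
\]
\item The indices $2n+1$ and $4$ cannot be lowered, and the exponents $\rho$ and $\rho/\sqrt m$ are of optimal order (Proposition \ref{p-sharp}).
\end{itemize}
The length, curvature and regularity of the support play no role. With $3n+1$ in place of $2n+1$, the bounds extend to measures without compact support. This covers infinite curves, a case left open in \cite{KV07}.

The proof combines three ingredients:
\begin{itemize}
\item a covering by $O(n)$ essential discs on which the equation has positive solutions, although it has no global one;
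\item a quantitative form of Courant's nodal domain theorem for approximate eigenfunctions;
\item a local perturbation which turns an exponentially thin cluster into a degenerate eigenvalue.
\end{itemize}
Several ideas are borrowed. Dividing by a positive solution and applying the similarity principle is the method of Kenig, Silvestre and Wang \cite{KSW15} for the Landis problem. Coverings by stable balls and annuli are familiar from index estimates in geometry \cite{GNY04,Son23}. Forcing zeros of high order and applying Euler's formula goes back to \cite{Che76,Nad88}. Restoring a multiplicity by a degree argument is due to Colin de Verdi\`ere \cite{CdV88}, and a qualitative version with local potentials appears in \cite[Section 2]{CLZ26}.

Section \ref{s-general} defines the operators. In Section \ref{s-cluster} we reduce the estimate of a gap to a local eigenvalue problem with a smooth potential. The main theorem is stated in Section \ref{s-main} and proved in the four sections after it. Section \ref{s-local} contains the estimates in a single disc, and Section \ref{s-global} joins the discs together. Section \ref{s-nodal} counts nodal domains, and Section \ref{s-exact} gives the optimal index. Open questions are collected in Section \ref{s-outlook}, and an algebraic lemma is proved in Appendix \ref{s-appendix}.

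\section{Schr\"odinger operators with measure potentials}\label{s-general}

Functions are real valued unless complex notation is used. We write $B(x,r)$ for open discs and $B_r:=B(0,r)$. If $D=B(x,r)$, then $tD:=B(x,tr)$. The norm of $L^2(S)$ is $\|\cdot\|_S$. The letters $C,c$ denote positive absolute constants, and $C_n$ denotes a constant depending only on $n$. Their values may change from line to line.

Let $\nu$ be a signed Radon measure on $\RR^2$. We assume throughout that for every $\epsilon>0$ there is $b_\epsilon<\infty$ with
\begin{equation}\label{e-formbound}
\int u^2\,\dd|\nu|\le\epsilon\|\nabla u\|^2+b_\epsilon\|u\|^2,\qquad u\in C_c^\infty(\RR^2).
\end{equation}
This holds for all measures of the generalized Kato class \cite{BEKS94}. Examples are bounded potentials and multiples of the arc length on finitely many compact $C^1$ curves, or on a Lipschitz graph. The form
\[
\cE_\nu[u]:=\|\nabla u\|^2+\int u^2\,\dd\nu
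\]
extends to a closed semibounded form on $H^1(\RR^2)$. The associated operator $H_\nu$ is the meaning of \eqref{e-formal}.

\begin{dfn}
We denote by $E_0\le E_1\le\dots$ the min-max values of $H_\nu$. They list the eigenvalues below the essential spectrum with multiplicity. Once these are exhausted, they equal the bottom of the essential spectrum. For $R>0$ put
\[
\Sigma(R):=\inf\{\cE_\nu[u]\mid u\in C_c^\infty(\RR^2\setminus\overline{B_R}),\ \|u\|=1\}.
\]
A number $\lambda>0$ is called \emph{admissible} if
\begin{equation}\label{e-lambda}
(\nu-E_0\,\dd x)_+\bigl(B(x,1/\lambda)\bigr)\le\pi\qquad\text{for all }x\in\RR^2.
\end{equation}
\end{dfn}

\begin{rem}\label{r-basic}
If $\nu\le0$ and $E_0<0$, then $\lambda=\sqrt{-E_0}$ is admissible. For a bounded potential $V$, every $\lambda$ with $\lambda^2\ge\sup V-E_0$ is admissible. If $\nu$ is supported in $\overline{B_R}$, then $\Sigma(R)=0$. In general $\Sigma(R)$ increases to the bottom of the essential spectrum as $R\to\infty$, by Persson's theorem.

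Integrating \eqref{e-lambda} in $x$ shows that $(\nu-E_0\,\dd x)_+$ gives a disc of radius $s$ mass at most $\lambda^2\pi(s+1/\lambda)^2$. Testing with cutoff functions of large distant discs, we obtain
\begin{equation}\label{e-Sigma}
\Sigma(R)\le E_0+\lambda^2.
\end{equation}
\end{rem}

\begin{lem}\label{l-mollify}
Let $V_t=\nu*\eta_t$, where $\eta_t\ge0$ is a standard mollifier. Then $V_t$ is smooth and bounded. As $t\to0$, the numbers $E_j$ and $\Sigma(R)$ for $V_t$ converge to those for $\nu$.
\end{lem}

\begin{proof}
By \eqref{e-formbound} the measure $|\nu|$ is uniformly locally finite, so $V_t$ is bounded. For $u_h=u(\cdot+h)$ the same inequality gives
\[
\int(u_h-u)^2\,\dd|\nu|\le(4\epsilon+b_\epsilon|h|^2)\|\nabla u\|^2.
\]
By the Cauchy--Schwarz inequality and averaging in $h$, we get $|\cE_{V_t}[u]-\cE_\nu[u]|\le o(1)\|u\|_{H^1}^2$ uniformly in $u$. The $H^1$ norm is equivalent to the form norm of $H_\nu$, and the claim follows.
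\end{proof}

\section{Eigenvalue clusters for singular perturbations}\label{s-cluster}

In this section we replace $H_\nu-E_n$ by an operator with a smooth potential, and we express its gaps by an eigenvalue problem on a bounded set.

For a bounded potential $W$ let $L=-\Delta+W$, with form $q(u,v)$ and $q[u]:=q(u,u)$. An open set $G$ is \emph{stable} if $q\ge0$ on $C_c^\infty(G)$. On a connected stable set the equation $Lu=0$ has a positive solution. This is the Allegretto--Piepenbrink theorem, see \cite{FS80} and \cite[Section C.8]{Sim82}.

\begin{dfn}\label{d-normal}
Let $n\ge0$ and $R\ge100$. A smooth bounded potential $W$ is \emph{$(n,R)$-normalized} if
\begin{itemize}
\item[(N1)] $\int_{B(x,1)}W_+\le4$ for all $x$;
\item[(N2)] $q$ is not negative definite on any space of dimension $n+1$;
\item[(N3)] $\RR^2\setminus\overline{B_R}$ is stable, and there is $\sigma>0$ such that $q[u]+4\|u\|_{B_R}^2\ge\sigma\|u\|^2$ on $H^1(\RR^2)$.
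\end{itemize}
Given also a length $r_0\in(0,R]$, put $\Omega:=B_{R+8r_0}$. A \emph{$\delta$-quasimode} is a function $u\in H^2(\RR^2)$ with $Lu=0$ outside $\Omega$ and $\|Lu\|\le\delta\|u\|_\Omega$.
\end{dfn}

Define a selfadjoint operator $A$ in $L^2(\Omega)$ by
\begin{equation}\label{e-A}
(A+4)^{-1}=1_\Omega\,(L+4\cdot1_\Omega)^{-1}\,1_\Omega.
\end{equation}
The right hand side is compact, positive and injective. The eigenvalues $t_0\le t_1\le\dots$ of $A$ are the min-max values of $q[u]/\|u\|_\Omega^2$, and its eigenfunctions extend uniquely to $H^2$ solutions of $Lu=t_j1_\Omega u$. We identify them with these extensions. Then the spectral subspace of $A$ for $[-\delta,\delta]$ consists of $\delta$-quasimodes. By (N2) we have $t_n\ge0$.

\begin{lem}\label{l-reduce}
Let $\lambda$ be admissible, $E_n<\Sigma(R)$ and $m>n$. Put $R':=\lambda R+100$. Suppose that for some $r_0\le R'$ and $\delta\le1$ every $(n,R')$-normalized potential has $t_m\ge\delta$. Then
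\[
E_m-E_n\ge\frac{\delta}{20}\,(\Sigma(R)-E_n).
\]
If $\nu$ is supported in $\overline{B_R}$, it suffices to consider potentials which equal a constant $k\in(0,2]$ outside $B_{R'}$.
\end{lem}

\begin{proof}
By scaling we may take $\lambda=1$. Put $\sigma=(\Sigma(R)-E_n)/2$ and $W=V_t-E_n(V_t)$ with $t$ small. Then (N1) follows from \eqref{e-lambda} and Lemma \ref{l-mollify}, and (N2) is clear. By \eqref{e-Sigma} we have $\sigma\le1/2$ and $L\ge-2$. Moreover $q[u]\ge\sigma\|u\|^2$ for $u$ supported outside $\overline{B_R}$.

Choose a smooth $\beta$ which is $0$ on $B_{R+1}$ and $\pi/2$ outside $B_{R+3}$, with $|\nabla\beta|\le1$. The IMS formula gives
\[
q[u]=q[u\cos\beta]+q[u\sin\beta]-\|u\nabla\beta\|^2\ge\sigma\|u\|^2-4\|u\|_{B_{R+3}}^2,
\]
which is (N3). If $\nu$ is supported in $\overline{B_R}$, then $W=-E_n(V_t)\in(0,2]$ outside $B_{R'}$.

Suppose that $E_m-E_n<\delta\sigma/10$. For small $t$ there is then a space of dimension $m+1$ on which
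\[
q[u]\le\frac{\delta\sigma}{10}\|u\|^2\le\frac{\delta}{10}\bigl(q[u]+4\|u\|_\Omega^2\bigr).
\]
Hence $t_m\le4\delta/9$, a contradiction.
\end{proof}

\section{Estimates for the higher spectral gaps}\label{s-main}

We can now state the main result.

\begin{thm}\label{t-main}
There are constants $C_n$, depending only on $n$, and an absolute constant $C$ with the following property. Let $\nu$ satisfy \eqref{e-formbound}, let $\lambda$ be admissible, and let $E_n<\Sigma(R)$. Put $\rho:=\lambda R$.

\noindent (i) We have
\[
E_{3n+1}-E_n\ge(\Sigma(R)-E_n)\,\e^{-C_n(1+\rho)}.
\]
(ii) If $\nu$ is supported in $\overline{B_R}$ and $n\ge2$, then
\[
E_{2n+1}-E_n\ge|E_n|\,\e^{-C_n(1+\rho)}.
\]
(iii) For every $m\ge C(n+1)$,
\[
E_m-E_n\ge(\Sigma(R)-E_n)\,\e^{-C(1+\rho/\sqrt m)}.
\]
\end{thm}

By Remark \ref{r-basic} this contains the estimates announced in the first section. They cannot be improved, in the following sense.

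\begin{prp}\label{p-sharp}
(i) For every $n\ge2$ there is a bounded, compactly supported potential $V\le0$ with $E_n=E_{2n}<0$. There is also one with $E_1=E_3<0$.

\noindent (ii) For every $m\ge1$ and $R\ge C\sqrt m$ there is a union of circles $\Gamma\subset B_R$ such that the eigenvalues of $-\Delta-\delta(x-\Gamma)$ satisfy
\[
-C\le E_0\le E_m\le-c,\qquad E_m-E_0\le C\e^{-cR/\sqrt m}.
\]
\end{prp}

Part (ii) of the theorem and part (i) of the proposition use the following results.

\begin{thm}[{\cite[Theorems 1.1 and 1.3]{CLZ26}; for $p\le1$ see \cite{Che76,Nad88}}]\label{t-CLZ}
\leavevmode

\noindent (i) Consider $-\Delta_g+V$ on the two-sphere, with smooth metric $g$ and smooth potential $V$. An eigenvalue with exactly $p$ eigenvalues strictly below it has multiplicity at most $\max\{3,p+1\}$.

\noindent (ii) For every $p\ge1$ there is a smooth bounded connected plane domain with a Dirichlet eigenvalue of multiplicity $\max\{3,p+1\}$ which has exactly $p$ eigenvalues strictly below it.
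\end{thm}

\begin{rem}
Parts (i) and (iii) of Theorem \ref{t-main} do not use Theorem \ref{t-CLZ}. The proof of part (ii) converts any multiplicity bound on the sphere into a gap estimate. With \cite{HHN99} in place of \cite{CLZ26} it gives the index $3n-1$.
\end{rem}

By Lemma \ref{l-reduce} it remains to bound the numbers $t_m$ for normalized potentials. This is done in Propositions \ref{p-first}, \ref{p-many} and \ref{p-optimal}.

\section{Local estimates on solutions}\label{s-local}

In this section $W$ is a bounded potential on $B_{10}$ for which $L\psi=0$ has a positive solution $\psi$ in $B_{10}$. The number $\Lambda\ge1$ is such that
\begin{equation}\label{e-Lambda}
\int_{B(y,1/\Lambda)}W_+\le20\qquad\text{for all }y\in B_9.
\end{equation}
No constant will depend on the negative part of $W$.

The typical application is to a normalized potential and a disc $D$ of radius $r$ for which $10D$ is stable. After $D$ is rescaled to $B_1$, the assumptions hold with $\Lambda=1+r$.

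\subsection{The positive solution}

\begin{lem}\label{l-psi}
After multiplication of $\psi$ by a constant,
\[
\|\log\psi\|_{H^1(B_9)}\le C\Lambda,\qquad\|\psi\|_{L^4(B_9)}+\|\psi^{-1}\|_{L^4(B_9)}\le\e^{C\Lambda}.
\]
\end{lem}

\begin{proof}
The function $\phi=\log\psi$ solves $\Delta\phi+|\nabla\phi|^2=W$. Testing with the square of a cutoff $\chi$ gives
\[
\int\chi^2|\nabla\phi|^2\le2\int\chi^2W_++4\int|\nabla\chi|^2.
\]
Hence $\int|\nabla\phi|^2\le C$ on each disc $B(y,1/(2\Lambda))$ with $y\in B_9$. The means of $\phi$ over two such discs differ by at most $C$ if their centres are within $1/(2\Lambda)$ of each other. Normalize the mean at $y=0$ to be zero. Then all the means are $O(\Lambda)$.

By Trudinger's inequality the average of $\exp(4|\phi-\text{mean}|)$ over each disc is at most $C$. It remains to cover $B_9$ by $C\Lambda^2$ of these discs.
\end{proof}

We fix this normalization and record some consequences. Integration by parts gives
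\begin{equation}\label{e-gsr}
q(\psi y,\psi z)=\int\psi^2\,\nabla y\cdot\nabla z,\qquad y\in H^1_0(B_9),\ z\in H^1(B_9).
\end{equation}
This implies the Caccioppoli inequality
\begin{equation}\label{e-cacc}
\|\psi\nabla(u/\psi)\|_{B_s}\le C\bigl(\|u\|_{B_t}+\|Lu\|_{B_t}\bigr),\qquad s+\tfrac12\le t\le9.
\end{equation}
If $S\subset B_9$ has area at least $1$, then $\|y\|_{L^4(B_9)}\le C\|\nabla y\|_{L^{4/3}(B_9)}+C\|y\|_{L^1(S)}$. With $y=u/\psi$, H\"older's inequality and Lemma \ref{l-psi} give
\begin{equation}\label{e-poinc}
\|u\|_{B_9}\le\e^{C\Lambda}\bigl(\|\psi\nabla(u/\psi)\|_{B_9}+\|u\|_S\bigr).
\end{equation}
Taking $S=B_9\setminus B_8$, we obtain
\begin{equation}\label{e-coerc}
\|u\|^2\le\e^{C\Lambda}q[u],\qquad u\in H_0^1(B_8).
\end{equation}
Therefore each $u\in H^1(B_8)$ has a unique \emph{replacement} $u'$, defined by $Lu'=0$ in $B_8$ and $u-u'\in H_0^1(B_8)$. If $Lu\in L^2$, then $q[u-u']=(Lu,u-u')$, and so
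\begin{equation}\label{e-repl}
q[u-u']+\|u-u'\|^2\le\e^{C\Lambda}\|Lu\|_{B_8}^2.
\end{equation}

\subsection{Lower bound on the gradient}

From now on $W$ is smooth.

\begin{lem}\label{l-grad}
There is an absolute $\theta\in(0,1)$ with the following property. Let $u=\psi v$ solve $Lu=0$ in $B_8$. Then for all $t\in[\frac14,2]$ outside a set of measure at most $\frac18$ we have $|\log\psi|\le C\Lambda$ on $\partial B_t$ and
\[
\osc_{B_4}v\le\e^{C\Lambda}\Bigl(\min_{\partial B_t}|\nabla v|\Bigr)^{\theta}\|u\|_{B_8}^{1-\theta}.
\]
\end{lem}

\begin{proof}
Let $\phi=\log\psi$. Since $\Delta v=-2\nabla\phi\cdot\nabla v$, the complex derivative $f=\partial v$ satisfies $\bar\partial f=\omega f$ with $|\omega|\le|\nabla\phi|$. Put $g=(\pi z)^{-1}*(\omega1_{B_7})$. Then $h=\e^{-g}f$ is holomorphic in $B_7$. The Beurling transform is bounded on $L^2$, so $\|g\|_{H^1(B_7)}\le C\Lambda$. Hence $\Theta(t):=\max_{\partial B_t}(|g|+|\phi|)$ satisfies
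\begin{equation}\label{e-Theta}
\int_{1/4}^7\Theta(t)\,\dd t\le C\Lambda.
\end{equation}

By \eqref{e-Theta} and \eqref{e-cacc} there is $t\in(\frac{13}2,7)$ with $\Theta(t)\le C\Lambda$ and $\int_{\partial B_t}\psi^2|\nabla v|^2\le C\|u\|_{B_8}^2$. Cauchy's formula gives
\[
|h|\le M:=\e^{C\Lambda}\|u\|_{B_8}\quad\text{in }B_6.
\]
There is also $t\in(4,5)$ with $\Theta(t)\le C\Lambda$. The maximum principle for $v$ then gives
\begin{equation}\label{e-osc}
\osc_{B_4}v\le\int_{\partial B_t}|\nabla v|\le\e^{C\Lambda}\sup_{B_5}|h|.
\end{equation}

If $h\equiv0$, then $v$ is constant and \eqref{e-Theta} suffices. Otherwise $s=\log(M/|h|)$ is nonnegative and superharmonic in $B_6$. Let $s_0$ be its infimum over $B_5$, and let $z_j$ be the zeros of $h$ in $B_{11/2}$, with multiplicity. Subtracting from $s$ the Green functions of $B_6$ with poles $z_j$ leaves a nonnegative function which is harmonic in $B_{11/2}$. Thus there are at most $Cs_0$ zeros $z_j$, and Harnack's inequality gives
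\[
s(z)\le Cs_0+\sum_j\log\frac{12}{\bigl||z|-|z_j|\bigr|},\qquad z\in B_5.
\]
Consequently $\int_0^5\max_{\partial B_t}s\,\dd t\le Cs_0$.

By Chebyshev's inequality, outside a set of $t$ of measure $\frac18$ we have $\Theta(t)\le C\Lambda$ and $\max_{\partial B_t}s\le s_0/\theta$, with an absolute $\theta$. The latter inequality means $\sup_{B_5}|h|\le(\min_{\partial B_t}|h|)^\theta M^{1-\theta}$. We insert this in \eqref{e-osc}.
\end{proof}

\begin{cor}\label{c-three}
Let $a:=(1-\theta)/\theta$. For $u\in H^2(B_8)$ and $0<\epsilon<1$,
\[
\|u\|_{B_4}^2\le\epsilon\|u\|_{B_8}^2+\e^{C\Lambda}\epsilon^{-a}\bigl(\|u\|_{B_1}^2+\|Lu\|_{B_8}^2\bigr).
\]
\end{cor}

\begin{proof}
By \eqref{e-repl} we may assume $Lu=0$. Write $u=\psi v$. By \eqref{e-cacc} there is a non-exceptional $t\in(\frac14,\frac12)$ with $\min_{\partial B_t}|\nabla v|\le\e^{C\Lambda}\|u\|_{B_1}$. By Lemma \ref{l-psi} we also have $\inf_{B_1}|v|\le\e^{C\Lambda}\|u\|_{B_1}$. Hence
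\[
\|u\|_{B_4}\le\|\psi\|_{B_4}\sup_{B_4}|v|\le\e^{C\Lambda}\|u\|_{B_1}^\theta\|u\|_{B_8}^{1-\theta},
\]
and Young's inequality finishes the proof.
\end{proof}

\subsection{The energy of a kink}

If a solution is multiplied by different constants on different nodal domains, it acquires kinks. Removing them lowers the energy. The next lemma bounds this gain from below.

\begin{lem}\label{l-kink}
Let $K\ge\e^\Lambda$. Let $Lu=0$ in $B_8$, with $u(0)=0$, $\|u\|_{B_1}\ge1/K$ and $\|u\|_{B_8}\le K$. Let $S_0,S_1$ be components of $\{x\in B_8\mid u(x)\ne0\}$ whose closures contain $0$. Suppose that $w\in H^1(B_8)$ equals $0$ on $S_0$ and $\xi u$ on $S_1$, where $\xi\in\RR$. Then for $0<\epsilon<1$,
\[
\xi^2\le\epsilon\|w\|_{B_8}^2+(K/\epsilon)^C\,q[w-w'].
\]
\end{lem}

\begin{proof}
Write $u=\psi v$, and let $S$ be $S_0$ or $S_1$. Since $v(0)=0$, we have $\osc_{B_4}v\ge K^{-C}$. By Lemma \ref{l-grad}, $\min_{\partial B_s}\psi^2|\nabla v|\ge K^{-C}$ for a set of radii $s\in(\frac14,1)$ of measure at least $\frac12$.

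By the maximum principle $S$ meets every circle $\partial B_s$ with $s<8$, and contains none of them. So $\partial S$ meets every such circle. The nodal set is locally a finite union of $C^1$ arcs \cite{Che76}. Apply the divergence theorem to $\psi^2\nabla v$ on $S\cap B_t$. For almost every $t\in(1,2)$ it gives
\begin{equation}\label{e-flux}
\int_{S\cap\partial B_t}\psi^2|\nabla v|\ge\int_{\partial S\cap B_t}\psi^2|\nabla v|\ge K^{-C}.
\end{equation}

Write $w'=\psi z$ and $w-w'=\psi y$, and put $Q=\|\psi\nabla y\|=q[w-w']^{1/2}$. On $S_0$ we have $\nabla z=-\nabla y$. By \eqref{e-flux} and \eqref{e-cacc},
\[
K^{-C}\int_1^2\min_{\partial B_t}|\nabla z|\,\dd t\le\int_{S_0\cap B_2}\psi^2|\nabla v||\nabla y|\le CKQ.
\]
Lemma \ref{l-grad}, applied to $w'$, now gives $\osc_{B_4}z\le K^CQ^\theta\|w'\|_{B_8}^{1-\theta}$. By \eqref{e-cacc} for $w'-z(0)\psi$, the same bound holds for $\|\psi\nabla z\|_{B_2}$.

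On $S_1$ we have $\xi\nabla v=\nabla z+\nabla y$. Using \eqref{e-flux} again,
\[
|\xi|K^{-C}\le\int_{B_2}\psi^2\bigl(|\nabla z|+|\nabla y|\bigr)\le K^C\bigl(Q^\theta\|w'\|_{B_8}^{1-\theta}+Q\bigr).
\]
Finally $\|w'\|_{B_8}\le\|w\|_{B_8}+K^CQ$ by \eqref{e-coerc}, and we apply Young's inequality.
\end{proof}

\section{Global estimates on quasimodes}\label{s-global}

In this section and the next, $W$ is $(n,R)$-normalized, and $r_0$ and $\Omega$ are as in Definition \ref{d-normal}. Our aim is to show that a quasimode cannot be very small on all of a few stable discs.

\subsection{Relation between norms}

\begin{lem}\label{l-norms}
(i) There is an absolute $c_0>0$ such that all discs of radius at most $c_0$ are stable.

\noindent (ii) If $u$ is a $\delta$-quasimode and $\delta\le\e^{-C(1+r_0)}$, then $\|u\|_\Omega\le\e^{C(1+r_0)}\|u\|_{B_R}$.
\end{lem}

\begin{proof}
By (N3) the operator $L+4\cdot1_{B_R}$ has a positive solution $\psi$ on $\RR^2$. By (N1) its potential satisfies \eqref{e-Lambda} on every rescaled disc of radius $r$, with $\Lambda=1+r$. If $u$ is supported in a disc of radius $8r\le8$, then \eqref{e-coerc} gives $\|u\|^2\le Cr^2(q[u]+4\|u\|^2)$. This proves (i).

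For (ii) take discs $D$ of radius $r_0$ centred at a maximal $r_0$-separated subset of $B_R$. The discs $9D$ cover $\Omega$ with bounded overlap, and $D\cap B_R$ has area at least $r_0^2$. We sum the square of \eqref{e-poinc} over these discs and use $\|\psi\nabla(u/\psi)\|^2\le q[u]+4\|u\|_{B_R}^2$. The result is
\[
\|u\|_\Omega^2\le\e^{C(1+r_0)}\bigl(q[u]+5\|u\|_{B_R}^2\bigr).
\]
Since $q[u]\le\delta\|u\|_\Omega^2$, the claim follows.
\end{proof}

\subsection{A covering by stable discs}

Select unstable discs of radius at most $r_0$ one after another. Each is disjoint from the earlier ones, and its radius is at most twice the infimum of the radii still available. By (N2) the procedure stops after at most $n$ steps.

For each selected disc $B(x,s)$ mark the two points $x\pm(s/2,0)$, and let $Y$ be the set of marked points. Then $\#Y\le2n$ and $Y$ is $c_0$-separated. By (N3) we have $Y\subset B_{R+2r_0}$. Define
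\[
d(x):=\min\{r_0,\ \text{distance from $x$ to the second nearest point of }Y\},
\]
with $d\equiv r_0$ if $Y$ is empty. This function is $1$-Lipschitz, and $d\ge\min\{r_0,c_0/2\}$.

An unstable disc $B(x,s)$ with $s\le r_0$ meets a selected disc of radius at most $2s$, and so $d(x)\le5s$. Therefore the disc
\[
D(x):=B(x,d(x)/100)
\]
has the property that $10D(x)$ is stable. If $D(x)$ meets $D(x')$, then their radii are comparable and $D(x)\subset4D(x')$.

Choose a maximal family of points $x_j\in\overline{B_{R+5r_0}}$, $j\in J$, for which the discs $\frac13D(x_j)$ are disjoint. Write $D_j=D(x_j)$, $d_j=d(x_j)$ and $r_j=d_j/100$. By the Lipschitz property the $D_j$ cover $\overline{B_{R+5r_0}}$, and each $10D_j$ meets at most $C$ of the other discs $10D_i$. All $10D_j$ lie in $\Omega$.

The number of small discs $D_j$ is not bounded in terms of $n$, since one unstable spot is surrounded by discs of many scales. We now single out the superfluous ones. Put $\ell:=\log(5(a+2))$ and $T:=\e^{12\ell}$, with $a$ from Corollary \ref{c-three}. These are absolute constants.

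\begin{dfn}
An index $i\in J$ is \emph{annular} if $d_i<r_0/(10T)$ and there is $y\in Y$ with $d_i/2\le|x_i-y|\le2d_i$ such that the annulus
\[
\cA_i:=\{z\mid T^{-1}|x_i-y|<|z-y|<T|x_i-y|\}
\]
is stable and
\begin{equation}\label{e-annulus}
|z-y|/2\le d(z)\le2|z-y|\qquad\text{for }z\in\cA_i.
\end{equation}
The set of indices which are not annular is denoted by $I$.
\end{dfn}

By \eqref{e-annulus} and the disjointness of the discs $\frac13D_j$, each annulus with this property meets at most $C$ other such annuli and at most $C$ discs $D_j$. Likewise each $D_j$ meets at most $C$ of the annuli. All the annuli lie in $B_{R+3r_0}$.

\begin{lem}\label{l-count}
We have $\#I\le C(n+R^2/r_0^2)$.
\end{lem}

\begin{proof}
At most $CR^2/r_0^2$ indices have $d_i\ge r_0/(10T)$. Consider the others. Order $Y$ as $y_1,y_2,\dots$ so that each $y_l$ is as far as possible from its predecessors. Call this distance $s_l$, with $s_1=\infty$. The $s_l$ do not increase. For every $s>0$, each point of $Y$ is within distance $s$ of some $y_l$ with $s_l\ge s$.

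Let $y$ be the first point of $Y$ in $B(x_i,10Td_i)$. Suppose that this disc contains another point $y_l$ with $s_l\ge d_i/(10T)$. Then $s_l\le20Td_i$. So $d_i$ is comparable to $s_l$, and $|x_i-y_l|\le Cs_l$. For each $l$ this happens for at most $C$ indices $i$.

Otherwise $Y\cap B(x_i,9Td_i)$ lies within distance $d_i/(10T)$ of $y$. This set contains the two points of $Y$ nearest to $x_i$. Hence $\bigl||x_i-y|-d_i\bigr|\le d_i/10$, and \eqref{e-annulus} holds. So $i$ is annular unless $\cA_i$ is unstable. The annuli split into $C$ families of disjoint ones, so by (N2) at most $Cn$ of them are unstable.
\end{proof}

\begin{lem}\label{l-parent}
For annular $i$ let $J_i$ be the set of $j\in J$ such that $D_j$ meets $\cA_i$ and $r_j\ge(a+2)r_i$. Then for $u\in H^2(\RR^2)$ and $0<\epsilon<1$,
\[
\|u\|_{D_i}^2\le\epsilon\|u\|_{\cA_i}^2+\e^{Cr_i}\epsilon^{-a}\Bigl(\sum_{j\in J_i}\|u\|_{D_j}^2+\|Lu\|_{\cA_i}^2\Bigr).
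\]
\end{lem}

\begin{proof}
In complex notation, the map $F(\zeta)=y+(x_i-y)\e^{\ell(\zeta+2)}$ sends $B_{10}$ into $\cA_i$. It has bounded multiplicity, and $|F'|$ is comparable to $r_i$. It transforms $L$ into $|F'|^{-2}(-\Delta+|F'|^2\,W\circ F)$. A positive solution on $\cA_i$ pulls back to a positive solution on $B_{10}$. By (N1) the new potential satisfies \eqref{e-Lambda} with $\Lambda=C(1+r_i)$.

We have $D_i\subset F(B_4)$. On $F(B_1)$ we have $d\ge\e^\ell d_i/4$ by \eqref{e-annulus}. So $F(B_1)$ is covered by the discs $D_j$ with $j\in J_i$. Now apply Corollary \ref{c-three} to $u\circ F$. Since $r_i\ge c_0/200$, constants and powers of $r_i$ are absorbed in $\e^{Cr_i}$.
\end{proof}

\subsection{Lower bounds for quasimodes}

\begin{prp}\label{p-observe}
Let $u$ be a $\delta$-quasimode.

\noindent (i) If $\delta\le\e^{-C(1+r_0)}$, then $\|u\|_\Omega^2\le\e^{C(1+r_0)}\sum_{i\in I}\|u\|_{D_i}^2$.

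\noindent (ii) Let $r_0=R$ and $D_*:=B((5R,0),R/100)$. If $\delta\le\e^{-C_nR}$, then $\|u\|_\Omega\le\e^{C_nR}\|u\|_{D_*}$.
\end{prp}

\begin{proof}
(i) Put $X=\sum_{j\in J}\e^{br_j}\|u\|_{D_j}^2$, where $b$ is an absolute constant chosen below. Apply Lemma \ref{l-parent} with $\epsilon=\eta\e^{-br_i}$ and multiply by $\e^{br_i}$. For $j\in J_i$ the coefficient of $\|u\|_{D_j}^2$ becomes
\[
\eta^{-a}\e^{(C+(a+1)b)r_i}\le\eta\,\e^{(a+2)br_i}\le\eta\,\e^{br_j},
\]
provided that $b$ is large in terms of $\eta$. So the annular indices contribute at most $C\eta X+\e^{Cbr_0}\|Lu\|^2$ to $X$. We fix $\eta$ with $C\eta\le1/2$, and then $b$.

By Lemma \ref{l-norms} we have $\|u\|_\Omega^2\le\e^{C(1+r_0)}X$. For small $\delta$ the term with $Lu$ is therefore at most $X/4$. Hence
\begin{equation}\label{e-X}
X\le4\sum_{i\in I}\e^{br_i}\|u\|_{D_i}^2,
\end{equation}
which proves (i).

(ii) Now all radii are at least $c$, we have $\#I\le C(n+1)$, and $d=R$ outside $B_{4R}$. Normalize $X=1$. Then $\|u\|_{B_{6R}}\le1$ and $\|u\|_\Omega\le\e^{CR}$. So every disc $D=D(x)$ with $|x|\le6R$ and radius $r$ satisfies $\|u\|_{8D}\le\e^{Cr}$. Call such a disc \emph{$\beta$-good} if
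\[
\|u\|_D^2+\|Lu\|^2\ge\e^{-\beta r}.
\]
We consider only $\beta$ above a large absolute constant. By \eqref{e-X} some $D_i$ is $C_n$-good. We use three rules.

(a) If $D(x)$ is $\beta$-good and meets $D(x')$, then $D(x')$ is $C\beta$-good. This is Corollary \ref{c-three} on $D(x')$ with $\epsilon=\e^{-(\beta+C)r}$.

(b) If $i$ is annular and $D_i$ is $\beta$-good, then some $D_j$ with $j\in J_i$ is $\beta$-good, with the same $\beta$. Indeed, Lemma \ref{l-parent} with $\epsilon=\frac12\e^{-\beta r_i}$ gives $j\in J_i$ with
\[
\|u\|_{D_j}^2+\|Lu\|^2\ge\e^{-(C+(a+1)\beta)r_i}\ge\e^{-\beta r_j}.
\]

(c) If $D_i$ is $\beta$-good and $x_i\in B_{4R}$, then there is a $C_n\beta$-good disc $D_j$ with $r_j\ge2r_i$ or $x_j\notin B_{4R}$. To see this, choose a ray from $x_i$ which makes an angle of at least $c/(n+1)$ with the direction to each point of $Y\setminus\{x_i\}$. At distance $t$ along the ray,
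\[
\min\{R,\ c(d_i+t)/(n+1)\}\le d\le d_i+t.
\]
Follow the ray until $t=C(n+1)d_i$ or until it reaches $\partial B_{5R}$, whichever happens first. This segment meets at most $C_n$ discs $D_j$. By (a), a disc containing its end point has the required properties.

Starting from a $C_n$-good disc, we apply (b) at annular indices and (c) at indices in $I$, until the centre leaves $B_{4R}$. Up to that moment the radius at least doubles at each step. So no index is repeated, and (c) is used at most $\#I$ times. We reach a $C_n$-good disc centred outside $B_{4R}$. At most $C$ applications of (a) then show that $D_*$ is $C_n$-good. Since $\|Lu\|\le\delta\e^{CR}$, the claim follows.
\end{proof}

\section{Nodal domains and the size of a cluster}\label{s-nodal}

\subsection{A quantitative Courant theorem}

A solution of $Lu=0$ vanishes to order at least $N$ at a point if all its derivatives of order less than $N$ vanish there. A nontrivial solution has a nonzero Taylor series, whose leading term is a harmonic polynomial \cite{Che76}. Hence vanishing to order at least $N$ imposes at most $2N-1$ linear conditions on a space of solutions.

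\begin{prp}\label{p-courant}
Let $D_1,\dots,D_M$ be any discs of radii $r_i\le r_0$, $M\ge1$, such that the discs $10D_i\subset\Omega$ are stable and disjoint. Let $u$ be a $\delta$-quasimode, and let $u'$ arise from $u$ by replacement in every $8D_i$. Suppose that $u'$ vanishes to order at least $N_i\ge1$ at the centre of $D_i$, and put $N=\sum_iN_i$. Suppose also that for some $K\ge\e^{1+r_0}$,
\[
\|u'\|_{D_i}^2\ge N_i/K,\qquad\|u'\|_{8D_i}^2\le KN_i,\qquad\|u\|_\Omega^2\le KN.
\]
If $0<\tau<1$ and $0<\delta\le(\tau/K)^C$, then
\[
n\ge(1-\tau)N-2M+2.
\]
\end{prp}

\begin{proof}
The function $u'$ is continuous and lies in $H^1(\RR^2)$. For each component $O$ of $\{u'\ne0\}$, the function $u_O=1_Ou'$ lies in $H^1$ and has gradient $1_O\nabla u'$.

\emph{Step 1: there are many nodal domains.} From the centre of $D_i$ draw $2N_i$ short segments on which $u'$ is nonzero away from the centre, with signs alternating in the cyclic order. Let $k$ be the number of components $O$ which contain one of the $2N$ segments.

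Inside each such $O$ prolong its segments to a common point, without crossings. We obtain a bipartite plane multigraph with $M+k$ vertices and $2N$ edges. Consecutive edges at a centre lead to components of opposite sign. So in each connected component of the graph every face has length at least $4$. Euler's formula gives $2N\le2(M+k)-4$, that is,
\[
k\ge N-M+2.
\]

\emph{Step 2: most of them have small energy.} Write $u-u'=\sum_ie_i$ with $e_i\in H_0^1(8D_i)$, and let $\psi_i$ be a positive solution in $10D_i$. By \eqref{e-gsr},
\[
q[u_O]=q(u',u_O)=\int_Ou'\,Lu-\sum_i\int_{O\cap8D_i}\psi_i^2\,\nabla(e_i/\psi_i)\cdot\nabla(u'/\psi_i).
\]
By \eqref{e-repl} and scaling, $\|\psi_i\nabla(e_i/\psi_i)\|\le K^Cr_i\|Lu\|_{8D_i}$. Replacement lowers the weighted Dirichlet integral, so \eqref{e-cacc} gives
\[
\|\psi_i\nabla(u'/\psi_i)\|_{8D_i}\le C\bigl(r_i^{-1}\|u\|_{9D_i}+r_i\|Lu\|_{9D_i}\bigr).
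\]
Summing over $O$ and $i$, we find that for some $K_1=K^C$,
\[
\sum_O\Bigl(\delta^{-1}|q[u_O]|+\|u_O\|_\Omega^2\Bigr)\le K_1N.
\]

From the $k$ components of Step 1 discard those whose term in this sum exceeds $K_1/\tau$. There are at most $\tau N$ of them. For each $i$ discard also one component containing a segment drawn in $D_i$. At least $(1-\tau)N-2M+2$ components remain. A linear combination $w=\sum\xi_Ou_O$ over the remaining components satisfies
\begin{equation}\label{e-w}
q[w]\le\delta K_1\tau^{-1}|\xi|^2,\qquad\|w\|_\Omega^2\le K_1\tau^{-1}|\xi|^2.
\end{equation}

\emph{Step 3: removing the kinks.} Let $w'$ arise from $w$ by replacement in every $8D_i$, and let $g_i=q[1_{8D_i}(w-w')]$. Then $q[w']=q[w]-\sum_ig_i$. Apply Lemma \ref{l-kink} to the rescaled functions $u'/\sqrt{N_i}$ and $w/\sqrt{N_i}$. The set $S_0$ is provided by the component discarded at $D_i$. For every remaining $O$ which contains a segment in $D_i$ we get
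\[
N_i\,\xi_O^2\le\epsilon\|w\|_{8D_i}^2+(K/\epsilon)^Cr_i^2g_i.
\]
There are at most $2N_i$ such $O$ for each $i$. Hence
\[
|\xi|^2\le2\epsilon\|w\|_\Omega^2+(K/\epsilon)^C\sum_ig_i.
\]
Choose $\epsilon=\tau/(4K_1)$. Then \eqref{e-w} gives $\sum_ig_i\ge(\tau/K)^C|\xi|^2$. If $\delta$ is below a sufficiently high power of $\tau/K$, it follows that $q[w']<0$ for all $\xi\ne0$. The map $\xi\mapsto w'$ is linear, so by (N2) at most $n$ components remain.
\end{proof}

\subsection{One zero of high order}

\begin{prp}\label{p-first}
Let $r_0=R$. There is $\delta_n=\e^{-C_nR}$ such that the replacement in $8D_*$ of a nonzero $\delta_n$-quasimode vanishes to order at most $n$ at the centre of $D_*$. Consequently $A$ has at most $2n+1$ eigenvalues in $[-\delta_n,\delta_n]$, and $t_{3n+1}>\delta_n$.
\end{prp}

\begin{proof}
Suppose that the replacement of $u$ vanishes to order at least $n+1$, and normalize $\|u\|_\Omega=1$. By Proposition \ref{p-observe} (ii) and \eqref{e-repl}, the hypotheses of Proposition \ref{p-courant} hold with $M=1$, $N=n+1$ and $K=\e^{C_nR}$. Take $\tau=1/(2N)$. For small $\delta_n$ we obtain $n\ge n+\frac12$, which is absurd.

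Vanishing to order at least $n+1$ imposes at most $2n+1$ conditions, so the spectral subspace for $[-\delta_n,\delta_n]$ has dimension at most $2n+1$. The last claim follows from $t_n\ge0$.
\end{proof}

\subsection{Many zeros}

\begin{prp}\label{p-many}
There are absolute constants $C_*,C$ such that $t_m\ge\e^{-C(1+r_0)}$ whenever $m\ge C_*(n+R^2/r_0^2)$.
\end{prp}

\begin{proof}
Suppose that $t_m\le\delta=\e^{-C(1+r_0)}$ with $C$ large. The eigenfunctions for $t_n,\dots,t_m$ span a space $F$ of $\delta$-quasimodes with $m/2\le\dim F\le2m$. None of the constants below depends on $C_*$.

Let $u^i$ be the replacement of $u$ in $8D_i$, and put $\|u\|_*^2=\sum_{i\in I}\|u^i\|_{D_i}^2$. By Proposition \ref{p-observe} (i) and \eqref{e-repl},
\[
\|u\|_\Omega^2\le K_0\|u\|_*^2\quad\text{on }F,\qquad K_0=\e^{C(1+r_0)}.
\]
Here $K_0$ does not change when $\delta$ is decreased. We use $\|\cdot\|_*$ as the Euclidean norm of $F$. Let $s_i$ be the trace of the quadratic form $\|u^i\|_{D_i}^2$, so that $\sum_{i\in I}s_i=\dim F$.

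\emph{Choice of the zeros.} By Lemma \ref{l-count}, the indices with $s_i<32$ contribute at most half of this sum if $C_*$ is large. The other indices split into $C$ classes in each of which the discs $10D_i$ are disjoint. One class $I_1$ has $s:=\sum_{I_1}s_i\ge cm$. Put $N_i=\lfloor s_i/8\rfloor\ge4$ for $i\in I_1$.

Let $F'\subset F$ be the subspace on which $u^i$ vanishes to order at least $N_i$ at $x_i$ for all $i\in I_1$. Its codimension is at most $s/4$. The traces $s_i'$ of our forms on $F'$ satisfy $s_i'\le s_i$ and $\sum_I(s_i-s_i')\le s/4$. So the $s_i$ with $i\in I_1$ and $s_i'\ge s_i/2$ sum to at least $s/2$.

\emph{Choice of the function.} Let $u$ be a standard Gaussian vector in $F'$. The second moment of a nonnegative quadratic form in $u$ is at most three times the square of its mean. By the Paley--Zygmund inequality, $\|u^i\|_{D_i}^2\ge s_i'/2$ with probability at least $1/12$.

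Let $Z$ be the sum of $s_i$ over those $i\in I_1$ for which $\|u^i\|_{D_i}^2\ge s_i/4$. Then $Z\le s$, and $Z$ has mean at least $s/24$. So $Z\ge s/48$ with probability at least $1/48$. On the other hand $\|u\|_*^2>100\dim F$ with probability at most $1/100$. Fix $u$ with $Z\ge s/48$ and $\|u\|_*^2\le100\dim F$. Then
\[
\sum_{i\in I_1}\|u^i\|_{8D_i}^2\le4\|u\|_\Omega^2\le CK_0s.
\]
From the indices counted in $Z$ remove those with $\|u^i\|_{8D_i}^2>100\,CK_0s_i$. Their $s_i$ sum to at most $s/100$.

The remaining discs satisfy the hypotheses of Proposition \ref{p-courant} with $K=CK_0$, $N\ge cm$ and $M\le N/4$. With $\tau=1/4$ we obtain $n\ge N/4\ge cm$. This is impossible if $C_*$ is large.
\end{proof}

\section{From thin clusters to degenerate eigenvalues}\label{s-exact}

\subsection{A local perturbation}

The products of the eigenfunctions in a cluster may be linearly dependent. Then first order perturbation theory does not suffice to make the cluster degenerate. The following lemma, proved in Appendix \ref{s-appendix}, shows that the second order supplies the missing directions.

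Fix $N\ge1$. Let $\cP$ be the space of real harmonic polynomials of degree less than $N$, with the norm of $L^2(B_1)$. Let $\cS$ be the space of quadratic forms on $\cP$, with the operator norm. Let $G_0$ be convolution with $-\frac1{2\pi}\log|x|$.

\begin{lem}\label{l-second}
There are continuous maps $U_1,U_2$ from $\cS$ to a finite dimensional subspace of $C_c^\infty(B_1)$ such that for all $S\in\cS$ and $P,P'\in\cP$,
\[
\int U_1(S)PP'=0,\qquad\int U_2(S)P^2-\bigl(U_1(S)P,\,G_0U_1(S)P\bigr)=S(P).
\]
\end{lem}

For $|k|\le2$ the equation $(-\Delta+k)u=0$ has the solutions $b_j(r)\e^{\mathrm ij\vartheta}$ in polar coordinates, where
\[
b_j(r)=r^{|j|}\sum_{l\ge0}\frac{|j|!}{l!\,(l+|j|)!}\Bigl(\frac{kr^2}4\Bigr)^l.
\]
Note that $\frac13\le b_j(1)\le2$ and $|b_j(r)|\le r^{|j|}\e^{2r}$. We write $\hat u_j$ for the Fourier coefficients of $u$ on the unit circle.

\begin{prp}\label{p-exact}
For every $N\ge1$ there is $\gamma(N)>0$ such that the following holds for $0<\gamma\le\gamma(N)$. Let $A$ be a real selfadjoint operator in $L^2(X)$, where $B_2\subset X\subset\RR^2$, which acts on $C_c^\infty(B_2)$ as $-\Delta+k$ with a constant $|k|\le2$. Suppose that
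\begin{itemize}
\item the spectral subspace of $A$ for $(-\infty,-\gamma]$ has finite dimension $p$;
\item the spectrum of $A$ in $(-\gamma,\gamma)$ lies in $[-\gamma^{10N},\gamma^{10N}]$;
\item $\max_{|j|<N}|\hat u_j|\ge\gamma\|u\|$ for all $u$ in the spectral subspace $F$ for $(-\gamma,\gamma)$.
\end{itemize}
Then there is $V\in C_c^\infty(B_1)$, bounded in terms of $N$ and $\gamma$ only, such that $A+V$ has exactly $p$ negative eigenvalues and a kernel of dimension $\dim F$.
\end{prp}

\begin{proof}
Constants in this proof may depend on $N$. Put $\epsilon=\gamma^5$.

\emph{Step 1: the cluster at scale $\epsilon$.} For $u\in F$ let $\tilde u(x)=u(\epsilon x)$ on $B_1$, and let
\[
P_u=\sum_{|j|<N}\frac{\hat u_j}{b_j(1)}(\epsilon r)^{|j|}\e^{\mathrm ij\vartheta}\in\cP.
\]
Then $\|P_u\|\ge c\gamma\epsilon^{N-1}\|u\|$. By elliptic regularity $|\hat u_j|\le C\|u\|$. Moreover, in $B_1$ the function $u$ differs from the solution $\sum_j\hat u_jb_j(r)\e^{\mathrm ij\vartheta}/b_j(1)$ by at most $C\gamma^{10N}\|u\|$ pointwise. Therefore
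\begin{equation}\label{e-jets}
\|\tilde u-P_u\|_{B_1}\le C\epsilon^2\|P_u\|+C\epsilon^N\|u\|\le C\gamma^4\|P_u\|,\qquad|(u,Au)|\le C\gamma^8\|P_u\|^2.
\end{equation}

\emph{Step 2: the reduced resolvent at scale $\epsilon$.} Let $\Pi$ be the projection onto $F$. Let $G$ be the inverse of $A$ on $F^\perp$, extended by zero on $F$. By interior regularity, $\Pi$ and $G$ map $L^2(X)$ into $C^{1/2}(B_1)$ with norm at most $C/\gamma$.

Let $\Phi$ be a fundamental solution of $-\Delta+k$ for which $\Phi+\frac1{2\pi}\log|x|$ is bounded in $C^1(B_3)$ uniformly in $k$. Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. For $g\in L^2$ supported in $B_{1/2}$ we have $A(\chi\,\Phi*g)=g-[\Delta,\chi]\Phi*g$. Hence
\[
Gg=\chi\,\Phi*g-\Pi(\chi\,\Phi*g)+G[\Delta,\chi]\Phi*g.
\]
The maps $y\mapsto\chi\Phi(\cdot-y)$ and $y\mapsto[\Delta,\chi]\Phi(\cdot-y)$ are $\frac12$-H\"older from $B_{1/2}$ to $L^2$. So the last two terms have a kernel whose $C^{1/2}$ norm on $B_{1/2}\times B_{1/2}$ is at most $C/\gamma$.

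Let $G_\epsilon$ be the operator in $L^2(B_1)$ with kernel $G(\epsilon x,\epsilon y)$. Since $\epsilon^{1/2}/\gamma\le\gamma$, we obtain in operator norm
\begin{equation}\label{e-Geps}
G_\epsilon=G_0+\beta\,(1,\cdot)\,1+O(\gamma),\qquad|\beta|\le C/\gamma.
\end{equation}

\emph{Step 3: the Schur complement.} For $S$ in the closed unit ball of $\cS$ put
\[
U=\gamma^3U_1(S)+\gamma^6U_2(S),\qquad V(x)=\epsilon^{-2}U(x/\epsilon).
\]
Then $\|G_\epsilon U\|\le C\gamma^2<1$. So the compression of $A+tV$ to $F^\perp$ is invertible for $0\le t\le1$, and it has $p$ negative eigenvalues for all these $t$. The Schur complement of $A+V$ on $F$ is the quadratic form
\[
\Psi_S(u)=(u,Au)+\bigl(\tilde u,\,U(1+G_\epsilon U)^{-1}\tilde u\bigr).
\]
It suffices to find $S$ with $\Psi_S=0$.

Let $\|P_u\|=1$. By Lemma \ref{l-second} we have $\int U_1P_u^2=\int U_1P_u=0$. Thus \eqref{e-jets} and \eqref{e-Geps} give
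\begin{align*}
(\tilde u,U\tilde u)&=\gamma^6\int U_2P_u^2+O(\gamma^7),\\
(U\tilde u,G_\epsilon U\tilde u)&=\gamma^6(U_1P_u,G_0U_1P_u)+O(\gamma^7).
\end{align*}
The remaining terms of the Neumann series are $O(\gamma^7)$. Hence for all $u\in F$,
\[
\bigl|\gamma^{-6}\Psi_S(u)-S(P_u)\bigr|\le C\gamma\|P_u\|^2.
\]
The map $u\mapsto P_u$ is injective, so $S-\gamma^{-6}\Psi_S$ defines a form on its range. Extend this form to $\cP$ by orthogonal projection onto the range. For small $\gamma$ we obtain a continuous map of the unit ball of $\cS$ into itself. By Brouwer's theorem it has a fixed point, and there $\Psi_S=0$.
\end{proof}

\subsection{The optimal index}

\begin{prp}\label{p-optimal}
Let $n\ge2$ and $r_0=R$. Let $W$ be $(n,R)$-normalized and equal to a constant $k\in(0,2]$ outside $B_R$. Then $t_{2n+1}\ge\e^{-C_nR}$.
\end{prp}

\begin{proof}
Put $N=n+1$. We take polar coordinates and Fourier coefficients about the centre of $D_*$, and we shall apply Proposition \ref{p-exact} there. Note that $W=k$ on $10D_*$ and that $D_*$ has radius at least $1$.

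We first claim that for $\gamma_0=\e^{-C_nR}$ with $C_n$ large, every $2\gamma_0$-quasimode satisfies
\begin{equation}\label{e-fourier}
\max_{|j|<N}|\hat u_j|\ge2\gamma_0\|u\|_\Omega.
\end{equation}
Suppose not, and let $\|u\|_\Omega=1$. Expand the replacement of $u$ in $8D_*$ as $\sum_j\alpha_jb_j(r)\e^{\mathrm ij\vartheta}$. By \eqref{e-repl} and interior regularity, $|\alpha_j|\le\e^{CR}\gamma_0$ for $|j|<N$. Let $\chi\in C_c^\infty(9D_*)$ be a standard cutoff equal to $1$ on $8D_*$. If $\gamma_0$ is small enough, then
\[
u-\chi\sum_{|j|<N}\alpha_jb_j(r)\e^{\mathrm ij\vartheta}
\]
is a nonzero $\delta_n$-quasimode. Its replacement vanishes to order at least $N$. This contradicts Proposition \ref{p-first} and proves \eqref{e-fourier}.

We may assume $2\gamma_0\le\delta_n$ and $\gamma_0\le\min\{\gamma(N),\frac15\}$. Put $\gamma_{l+1}=\gamma_l^{11N}$. The $2n+2$ sets
\[
\{t\mid\tfrac12\gamma_l^{10N}\le|t|\le2\gamma_l\},\qquad l=0,\dots,2n+1,
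\]
are disjoint. By Proposition \ref{p-first} one of them contains no eigenvalue of $A$. Fix this $l$. Suppose now that $t_{2n+1}\le\gamma_{2n+2}$. Then $A$ has at least $n+2$ eigenvalues of modulus less than $\frac12\gamma_l^{10N}$, and at most $n$ eigenvalues below these.

For large $s$ take a smooth Riemannian two-sphere which contains the flat disc $B_s$. Let $L_s$ be the Schr\"odinger operator on it whose potential is $W$, extended by $k$. By (N3) and the IMS formula, $L_s+4\cdot1_\Omega$ has a positive lower bound independent of large $s$. Define $A_s$ in $L^2(\Omega)$ by \eqref{e-A} with $L_s$ in place of $L$.

Cutting off a solution of $(L+4\cdot1_\Omega)u=1_\Omega g$ between the radii $s/2$ and $s$ produces an error $O(1/s)\|g\|$. Hence $(A_s+4)^{-1}\to(A+4)^{-1}$ in norm. By \eqref{e-fourier}, for large $s$ the operator $A_s$ satisfies the hypotheses of Proposition \ref{p-exact} with $\gamma=\gamma_l$, $p\le n$ and $\dim F\ge n+2$.

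Let $V$ be the resulting potential. The form of $A_s$ is obtained from that of $L_s$ by minimizing over the values outside $\Omega$. So $L_s+V$ and $A_s+V$ have the same number of negative eigenvalues and kernels of the same dimension. Thus $0$ is an eigenvalue of $L_s+V$ of multiplicity at least $n+2$, with at most $n$ eigenvalues below it. This contradicts Theorem \ref{t-CLZ} (i). Therefore $t_{2n+1}>\gamma_{2n+2}=\e^{-C_nR}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Apply Lemma \ref{l-reduce} with $R'=\rho+100$. For (i) and (ii) take $r_0=R'$ and use Propositions \ref{p-first} and \ref{p-optimal}. For (iii) let $m\ge2C_*(n+1)$ and take $r_0=R'\sqrt{2C_*/m}$. Then $r_0\le R'$ and $m\ge C_*(n+R'^2/r_0^2)$, so Proposition \ref{p-many} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-sharp}]
(i) Let $X_0$ be the domain from Theorem \ref{t-CLZ} (ii) with $p=n\ge1$, and let $\mu$ be its multiple eigenvalue. After a translation and a dilation, $B_2\subset X_0$ and $\mu\le2$. No nonzero eigenfunction for $\mu$ vanishes on the whole unit circle, since $b_j(1)\ne0$ and eigenfunctions are analytic. So there are $N$ and $\gamma\le\gamma(N)$ such that $\max_{|j|<N}|\hat u_j|\ge2\gamma\|u\|$ on this eigenspace. We may also assume that all other eigenvalues have distance at least $2\gamma$ from $\mu$.

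As $s\to\infty$, the eigenvalues and spectral projections of $-\Delta+s1_{\RR^2\setminus X_0}$ converge to the Dirichlet ones. For large $s$, Proposition \ref{p-exact} therefore applies to $A=-\Delta+s1_{\RR^2\setminus X_0}-\mu$. It yields $V$ which is bounded independently of $s$. For large $s$ the potential $V-s1_{X_0}$ is nonpositive, and its eigenvalue $E_n=\mu-s<0$ has multiplicity $\max\{3,n+1\}$.

(ii) Place $m+1$ unit circles in $B_R$, centred at points of a square lattice of spacing $s=cR/\sqrt m$. Let $\sigma_\Gamma$ be the arc length on their union. A single circle has a ground state $\phi>0$ with energy $-\kappa^2<0$, and $\phi$ decays exponentially. Cut-off translates of $\phi$ with disjoint supports show that $E_m\le-\kappa^2+C\e^{-cs}$.

On each circle, the sum of the $m+1$ translates of $\phi$ is at most $1+\eta$ times the translate centred there, where $\eta=C\e^{-cs}$. This sum is therefore a positive supersolution for $-\Delta+\kappa^2-(1+\eta)^{-1}\sigma_\Gamma$, and that operator is nonnegative. We also have $-\Delta-2\sigma_\Gamma\ge-C$, uniformly in $m$. A convex combination of these two inequalities gives $E_0\ge-\kappa^2-C\eta$.
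\end{proof}

\section{Closing remarks and open questions}\label{s-outlook}

\subsubsection*{Infinite curves.}
Parts (i) and (iii) of Theorem \ref{t-main} apply to every eigenvalue below the essential spectrum of $-\Delta-\alpha\delta(x-\Gamma)$, for any infinite curve or network satisfying \eqref{e-formbound}. The role of the diameter is taken by any radius $R$ with $\Sigma(R)>E_n$, and such a radius exists by Remark \ref{r-basic}. We have proved the index $2n+1$ only for compactly supported measures, because Proposition \ref{p-optimal} needs a large disc on which the potential is constant.

\subsubsection*{The semiclassical limit.}
Let $V$ be bounded, measurable and supported in $B_R$. For $n\ge2$ the negative eigenvalues of $-h^2\Delta+V$ satisfy
\[
E_{2n+1}-E_n\ge|E_n|\exp\bigl(-C_n(1+h^{-1}R\sqrt{\sup V-\inf V})\bigr).
\]
No assumption on the number, shape or symmetry of the wells is needed.

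\subsubsection*{Dependence on the index.}
The constants $C_n$ produced by our proof grow rapidly with $n$. Part (iii) of Theorem \ref{t-main} shows that an absolute constant suffices once the cluster is larger by a fixed factor. We do not know whether the constant in part (ii) can be taken independent of $n$, as it can in one dimension \cite{KS85}. The best constant in the exponent is also open, already for $E_4-E_1$.

\appendix
\section{Proof of Lemma \ref{l-second}}\label{s-appendix}

The strategy is modelled on the second order open mapping theorems of control theory \cite[Chapter 20]{AS04}. Let $\cT\subset\cS$ be the subspace of the forms $P\mapsto\int UP^2$ with $U\in C_c^\infty(B_1)$. For $f\in C_c^\infty(B_1)$ put
\[
U_f=\Delta^Nf,\qquad Q_f(P)=-(U_fP,\,G_0U_fP).
\]

\emph{Locality.} In the sense of distributions we have $\partial^{j+1}(z^j\log|z|^2)=j!/z$ and $\bar\partial(1/z)=\pi\delta$. So for $0\le j<N$ the distribution $\Delta^N(z^j\log|z|)$ is a nonzero real multiple of $\partial^{N-1-j}\bar\partial^{N-1}\delta$. Expand $P\in\cP$ about $x$ as $P(y)=\sum_{j<N}\Re\bigl(p_j(x)(y-x)^j\bigr)$. Integration by parts gives
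\begin{equation}\label{e-local}
G_0(U_fP)(x)=\sum_{j<N}c_j\Re\bigl(p_j(x)\,\partial^{N-1-j}\bar\partial^{N-1}f(x)\bigr),
\end{equation}
with real $c_j\ne0$. In particular $G_0(U_fP)$ is supported in the support of $f$. This has two consequences. First,
\[
\int U_fPP'=-\int P'\,\Delta G_0(U_fP)=0\qquad\text{for }P,P'\in\cP.
\]
Second, $Q_{f+g}=Q_f+Q_g$ if $f$ and $g$ have disjoint supports.

\emph{Both signs occur.} Let $D\subset B_1$ be a disc, and let $\omega\ne0$ be a linear functional on $\cS$ which vanishes on $\cT$. We claim that $\omega(Q_f)$ takes both signs for $f\in C_c^\infty(D)$.

The functional $\omega$ corresponds to a nonzero symmetric kernel $K(x,y)=\sum\omega_{il}P_i(x)P_l(y)$, where the $P_i$ form a basis of $\cP$. Vanishing on $\cT$ means $K(x,x)\equiv0$. Expand
\[
K(x,y)=\sum_{j<N}\Re\bigl(K_j(x)(y-x)^j\bigr),
\]
with $K_0$ real. Let $j$ be the least index for which the polynomial $K_j$ is not zero. Then $j\ge1$. Applying \eqref{e-local} to $P=K(x,\cdot)$, we find $\omega(Q_f)=(f,\cD f)$ with a symmetric differential operator $\cD$ which has real coefficients. Its order is $4N-2-j$. Its principal symbol is a nonzero multiple of
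\[
|\xi|^{4N-2-2j}\Re\bigl(K_j(x)(\xi_1+\mathrm i\xi_2)^j\bigr).
\]
A real symmetric differential operator has even order and a real principal symbol. Since $j\ge1$, this symbol takes both signs at each point of $D$ where $K_j\ne0$. The claim follows by testing with $f(x)=\chi(x)\cos(t\xi\cdot x)$, where $\chi$ is supported near such a point and $t\to\infty$.

\emph{Conclusion.} By the claim, for every disc $D\subset B_1$ the classes of the forms $Q_f$, $f\in C_c^\infty(D)$, generate $\cS/\cT$ as a convex cone. Let $v_1,\dots,v_p$ be a basis of $\cS/\cT$. We use the colourful Carath\'eodory theorem for cones \cite{Bar82}: if $v\in\RR^p$ lies in the convex cone generated by each of $p$ sets, then $v$ is a nonnegative combination of $p$ vectors, one from each set.

Take $2p^2$ disjoint discs in $B_1$, and use $p$ of them for each vector $\pm v_i$. We obtain functions $f_i^\pm$ with disjoint supports such that $Q_{f_i^\pm}$ has class $\pm v_i$. If $S\in\cS$ has class $\sum_is_iv_i$, put
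\[
f=\sum_i\Bigl(\sqrt{(s_i)_+}\,f_i^++\sqrt{(s_i)_-}\,f_i^-\Bigr),\qquad U_1(S)=U_f.
\]
Then $S-Q_f\in\cT$. Define $U_2(S)$ by applying to $S-Q_f$ a fixed linear right inverse of the map $C_c^\infty(B_1)\to\cT$. These maps have the required properties. \qed

\end{document}
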